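\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Der}{\mathrm{Der}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\kod}{\mathrm{kod}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[Products with one general factor]{On dominant rational maps from the product of\\ a general curve and an arbitrary curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the dominant rational maps from $C\times D$ to surfaces of general type, where $C$ is a general curve of genus $g\geq 4$ and $D$ is any curve. Up to birational equivalence, the target is the product of $C$ with a curve dominated by $D$, or the symmetric square of $C$. The generality condition on $C$ is Zariski open and independent of $D$, and the bound $g\geq 4$ is sharp. We also prove, in all genera, the conjecture of Bastianelli and Pirola on products of two general curves.
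\end{abstract}

\maketitle

\section{Introduction}

Given a smooth complex projective variety $X$ of general type, consider the generically finite dominant rational maps from $X$ to varieties of general type. Two such maps are \emph{equivalent} when a birational map of the targets carries one to the other. The equivalence classes form the \emph{Iitaka--Severi set} of $X$. This set is finite by \cite{Ma} together with \cite{HM,Ta,Ts}, and we write $s(X)$ for the number of its elements. It is classical that $s(X)=1$ for a general curve of genus at least two.

\smallskip
For surfaces, Guerra and Pirola \cite{GP} obtained the same conclusion for general surfaces in $\PP^3$ of degree between $5$ and $11$. Bastianelli and Pirola \cite[Theorem 1.2]{BP} proved that $s(C\times D)=1$ when $(C,D)$ is a very general pair of curves of genera $g\geq 7$ and $g'\geq 2$. Lee and Pirola \cite{LP} extended this to all non-ruled targets for $g\geq 7$ and $g'\geq 3$. They also showed that the symmetric square $C^{(2)}$ of a very general curve of genus $g\geq 10$ maps with degree greater than one only to rational surfaces. Related questions on surfaces dominated by products of curves are studied in \cite{CM,CG}.

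\smallskip
We remove every assumption on the second factor, which may thus be special, or be constructed from $C$. Two kinds of maps then have to be allowed. We call a dominant rational map $C\times D\dashrightarrow S$ to a surface \emph{standard} if it is equivalent to one of the following:
\begin{itemize}
\item[(I)] $\id_C\times h\colon C\times D\to C\times D'$, where $h\colon D\to D'$ is a non-constant morphism of curves;
\item[(II)] $C\times D\to C^{(2)}$, $(x,y)\mapsto x+u(y)$, where $u\colon D\to C$ is a non-constant morphism.
\end{itemize}

\begin{theorem}\label{thm:main}
For every $g\geq 4$ there is a non-empty Zariski open subset $\mathcal U_g\subset\mathcal M_g$ with the following property. If $[C]\in\mathcal U_g$ and $D$ is any smooth projective curve, then every dominant rational map from $C\times D$ to a surface of general type is standard. In particular $s(C^{(2)})=1$, and for every $D$ of genus at least two
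\[
s(C\times D)=s(D)+\#\{\text{non-constant morphisms } D\to C\}.
\]
\end{theorem}

The statement is false for $g=2$ and $g=3$ (Remark \ref{rem:sharp}). The method nevertheless applies to general pairs of curves of these genera, and gives the whole of \cite[Conjecture 1.3]{BP}.

\begin{theorem}\label{thm:conj}
Let $g,g'\geq 2$. For $([C],[D])$ in a non-empty Zariski open subset of $\mathcal M_g\times\mathcal M_{g'}$,
\[
s(C\times D)=\begin{cases}2&\text{if } g=g'=2,\\ 1&\text{otherwise.}\end{cases}
\]
\end{theorem}

When $C$ is very general we can also treat targets that are not of general type.

\begin{theorem}\label{thm:nonruled}
Let $C$ be a very general curve of genus $g\geq 4$, let $D$ be any smooth projective curve, and let $S$ be a non-ruled surface. If $g\leq 5$, assume that $\kod(S)\neq 1$. Then every dominant rational map $C\times D\dashrightarrow S$ is standard.
\end{theorem}

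This contains the theorem of Lee and Pirola on products. Since $C^{(2)}$ has no irrational pencil, the case $D=C$ also lowers their bound for symmetric squares from $g\geq 10$ to $g\geq 6$. We do not know whether the restriction on $\kod(S)$ is necessary for $g=4,5$.

\smallskip
The overall strategy comes from \cite{GP,BP}: Hodge theory reduces the problem to $p_g(S)=0$, and this case is excluded by counting moduli. The count in \cite{BP} uses that a surface of general type with $p_g=0$ has at most $19$ moduli, and that $C$ cannot move while $D$ and $S$ stay fixed. We replace both facts.

First, the generality of $C$ forces $H^2(S,T_S)=0$ for the surfaces that have to be excluded. Hence they have only $10-2K_S^2$ moduli. Second, we bound the number of moduli of $C$ when $S$ is fixed and \emph{both} factors move, a situation raised in \cite[Remark 3.5]{BP}. For other uses of deformation theory to constrain surfaces that contain a general curve, see \cite{Se}.

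\smallskip
Section \ref{sec:prelim} collects facts on deformations, Hodge structures and surfaces with $p_g=0$. Section \ref{sec:iso} proves the two results just described, and Section \ref{sec:proof} proves the theorems.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
The ground field is $\CC$. Curves and surfaces are smooth, irreducible and projective, except for curves lying on a surface and canonical models. \emph{General} means outside a proper Zariski closed subset, and \emph{very general} means outside a countable union of such subsets. We write $\sim$ for linear equivalence and $\equiv$ for numerical equivalence. A non-ruled surface is not covered by rational curves, and a surface of general type is not covered by curves of geometric genus at most one. For these and other standard facts on surfaces we refer to \cite{BHPV}.

\subsection{Kodaira--Spencer classes}\label{sub:KS}
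We count moduli by means of derivations of the ground field, as in \cite{Bu}. Let $\Der(\CC)$ be the complex vector space of $\QQ$-linear derivations of $\CC$. Let $X$ be a smooth variety and $\partial\in\Der(\CC)$. A \emph{lift} of $\partial$ to $X$ is a derivation of the sheaf $\OO_X$ that restricts to $\partial$ on the constants. Lifts exist on affine open subsets, and two of them differ by a vector field. The differences of local lifts therefore define a $\CC$-linear map
\[
\rho_X\colon \Der(\CC)\longrightarrow H^1(X,T_X),
\]
whose kernel consists of the derivations that lift to $X$. For a morphism $\varphi\colon X\to Y$ of smooth varieties,
\begin{equation}\label{eq:funct}
d\varphi\,(\rho_X(\partial))=\varphi^*\rho_Y(\partial)\quad\text{in } H^1(X,\varphi^*T_Y).
\end{equation}
Indeed, both sides are the class of the torsor of derivations $\varphi^{-1}\OO_Y\to\OO_X$ extending $\partial$.

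If $C$ is a very general curve of genus at least two, then $\rho_C$ is surjective. To see this, take an everywhere versal family of curves over a smooth $\overline{\QQ}$-variety $B$. We may assume that $C$ is the fibre over a point $b\in B(\CC)$ lying on no proper $\overline{\QQ}$-subvariety. Then $b$ embeds $\overline{\QQ}(B)$ in $\CC$, and a tangent vector at $b$ is a derivation $\overline{\QQ}(B)\to\CC$. It extends to some $\partial\in\Der(\CC)$, and $\rho_C(\partial)$ is, up to sign, its usual Kodaira--Spencer class. In the same way, $(\rho_C,\rho_D)$ is surjective for a very general pair $(C,D)$.

We shall need the following theorem of Seidenberg \cite{Sei}.

\begin{theorem}\label{thm:seid}
Let $A$ be a Noetherian domain containing $\QQ$. A derivation of the fraction field that preserves $A$ also preserves the integral closure of $A$.
\end{theorem}

\subsection{Very general curves and their Hodge structures}\label{sub:hodge}
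Let $C$ be a very general curve of genus $g\geq 2$. If $g=2$, then $\Aut(C)$ has order two. If $g\geq 3$, then $\Aut(C)$ is trivial and no theta characteristic of $C$ has two independent sections.

The Hodge group (special Mumford--Tate group) of $H^1(C,\QQ)$ is the full symplectic group. In particular $J(C)$ is simple, so every non-constant morphism from $C$ to a curve of positive genus is an isomorphism. For $g\geq 4$ we also use that the Prym variety of each connected \'etale double cover of $C$ has the full symplectic group as its Hodge group (see \cite{Lo,BiP}).

The next lemma replaces the irreducibility statement \cite[Lemma 2.7]{BP}, which fails when the second curve is arbitrary. The first half of its proof is a standard argument on Hodge groups of products; compare \cite{MZ}.

\begin{lemma}\label{lem:hodge}
Let $V$ and $V'$ be polarizable rational Hodge structures of type $\{(1,0),(0,1)\}$. Assume that $\dim V=2n\geq 4$ and that the Hodge group of $V$ is $\mathrm{Sp}(V)$. Let $T\subset V\otimes V'$ be a Hodge substructure with $T^{2,0}\neq 0$. Then $T^{2,0}$ contains one of the following spaces:
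\begin{itemize}
\item[(a)] $V^{1,0}\otimes\beta$, for some non-zero $\beta\in V'^{\,1,0}$;
\item[(b)] the span of all $\alpha\otimes e(\alpha')+\alpha'\otimes e(\alpha)$ with $\alpha,\alpha'\in V^{1,0}$;
\item[(c)] the span of all $\alpha\otimes e(\alpha')-\alpha'\otimes e(\alpha)$ with $\alpha,\alpha'\in V^{1,0}$.
\end{itemize}
Here $e\colon V\to V'$ is some injective morphism of Hodge structures.
\end{lemma}

\begin{proof}
Write $V'=(V\otimes U)\oplus W$, where $U$ is the space of morphisms of Hodge structures $V\to V'$ and there is no non-zero morphism $V\to W$. The Lie algebra $\mathfrak h$ of the Hodge group of $V\oplus W$ is reductive and surjects onto $\mathfrak{sp}(V)$. Hence $\mathfrak h=\mathfrak s\oplus\mathfrak h'$, where $\mathfrak s\cong\mathfrak{sp}(V)$ and $\mathfrak h'$ acts trivially on $V$. Let $\mu=\mu_1+\mu_2\in\mathfrak s_\CC\oplus\mathfrak h'_\CC$ be the semisimple element acting as $p-q$ on vectors of type $(p,q)$.

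We show that $\mathfrak s$ acts trivially on $W$. An irreducible summand of $W_\CC$ has the form $A\otimes B$, for representations $A$ of $\mathfrak s_\CC$ and $B$ of $\mathfrak h'_\CC$. Suppose that $A$ is non-trivial, with highest weight $\lambda_1\geq\dots\geq\lambda_n\geq 0$. Then $\pm\sum\lambda_i$ are eigenvalues of $\mu_1$ on $A$. The only eigenvalues of $\mu$ on $W_\CC$ are $\pm1$, so $\sum\lambda_i=1$ and $\mu_2$ acts as zero on $B$. In particular $A\cong V_\CC$. If such a summand existed, the rational vector space $\Hom_{\mathfrak s}(V,W)$ would be non-zero and annihilated by $\mu$. Its elements would be morphisms of Hodge structures, contrary to the choice of $W$.

Let $\bigwedge^2_0V$ be the primitive part of $\bigwedge^2V$. The $\mathfrak s$-isotypic decomposition of $V\otimes V'$ is now
\[
\textstyle (V\otimes W)\oplus(\Sym^2V\otimes U)\oplus(\bigwedge^2_0V\otimes U)\oplus(\QQ(-1)\otimes U).
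\]
Since $T$ is stable under $\mathfrak h$, it equals
\[
\textstyle (V\otimes W_1)\oplus(\Sym^2V\otimes U_1)\oplus(\bigwedge^2_0V\otimes U_2)\oplus(\QQ(-1)\otimes U_3)
\]
for a Hodge substructure $W_1\subset W$ and subspaces $U_i\subset U$. As $T^{2,0}\neq0$, one of $W_1$, $U_1$, $U_2$ is non-zero. This gives (a), (b) or (c), respectively.
\end{proof}

\subsection{Nets on surfaces with $p_g=0$}
A minimal surface of general type with $p_g=0$ has $q=0$ and $\chi(\OO)=1$.

\begin{lemma}\label{lem:net}
Let $S$ be a minimal surface of general type with $p_g(S)=0$, and let $\Gamma\subset S$ be an integral curve with $h^0(\OO_S(\Gamma))\geq 3$. Then $K_S\cdot\Gamma\geq 3$.
\end{lemma}

\begin{proof}
The system $|\Gamma|$ has an integral member, so it has no fixed part and is not composed with a pencil. A general net in $|\Gamma|$ defines a dominant map to $\PP^2$, which is not birational. Hence $\Gamma^2\geq 2$, and the net has no base points if $\Gamma^2=2$.

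Suppose that $K_S\cdot\Gamma\leq 2$. The index theorem and the parity of $\Gamma^2+K_S\cdot\Gamma$ give $K_S\cdot\Gamma=2$ and $\Gamma^2\in\{2,4\}$. If $\Gamma^2=4$, then $K_S^2=1$ and $\Gamma\equiv 2K_S$. Kawamata--Viehweg vanishing yields $h^0(\OO_S(\Gamma))=\chi(\OO_S(\Gamma))=2$, a contradiction.

So $\Gamma^2=2$, and we may replace $\Gamma$ by a general member of $|\Gamma|$. This is a smooth curve of genus $3$ on which $\OO_\Gamma(\Gamma)$ is a $g^1_2$. By adjunction $\OO_\Gamma(\Gamma-K_S)$ is trivial. Since $H^1(\OO_S(-K_S))=0$, we get $\Gamma\sim K_S+Z$ with $Z$ effective, and $Z\neq0$ because $p_g(S)=0$. We have $\Gamma\cdot Z=0$ and $Z^2=K_S^2-2$, so the index theorem forces $Z^2=-1$.

Let $Z=A+B$ with $A$ and $B$ effective and non-zero. Both are orthogonal to $\Gamma$, so $A^2,B^2\leq -1$ and $2A\cdot B=-1-A^2-B^2>0$. Thus $Z$ is $1$-connected, and $h^0(\OO_Z)=1$ by \cite[Section II.12]{BHPV}. Finally, $\Gamma$ is disjoint from $Z$, so
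\[
p_g(S)=h^0(\OO_S(\Gamma-Z))\geq h^0(\OO_S(\Gamma))-h^0(\OO_Z)\geq 2,
\]
which is absurd.
\end{proof}

\section{Isotrivial families, obstructions and rigidity}\label{sec:iso}

In this section $C$ is a curve of genus $g\geq 2$, $S$ is a minimal non-ruled surface, and $f\colon C\times D\dashrightarrow S$ is a dominant rational map. Note that $D$ has positive genus. For general $y\in D$ we have a morphism $\varphi_y=f(\cdot,y)\colon C\to S$, whose image we denote by $\Gamma_y$.

Let $R$ be the ramification divisor of $f$, that is, the closure in $C\times D$ of the divisor of $\det df$. For general $y$, its restriction to $C\times\{y\}$ is an effective divisor
\begin{equation}\label{eq:R}
R_y\sim K_C-\varphi_y^*K_S .
\end{equation}
Let $R_0$ be the divisor on $C$ such that $R_0\times D$ is the part of $R$ supported on curves $\{x\}\times D$. For general $y,y'\in D$ we have $\min(R_y,R_{y'})=R_0$ and $\max(R_y,R_{y'})=R_y+R_{y'}-R_0$.

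We call $f$ \emph{primitive} if $y\mapsto\varphi_y$ is injective on a non-empty open subset of $D$. Every $f$ factors as
\begin{equation}\label{eq:factor}
f=f'\circ(\id_C\times h),\qquad h\colon D\to D',\qquad f'\text{ primitive}:
\end{equation}
take for $D'$ the smooth model of the curve traced by $\varphi_y$ in the scheme $\Hom(C,S)$.

\begin{lemma}\label{lem:prim}
Assume that $f$ is primitive.
\begin{itemize}
\item[(i)] The fields $\CC(C)$ and $\CC(S)$ generate $\CC(C\times D)$. Equivalently, the points of a general fibre of $f$ have distinct first coordinates.
\item[(ii)] If $\deg f=2$ and $\Aut(C)$ is trivial, then $f$ is standard of type {\rm (II)}.
\item[(iii)] If $\deg f\geq 3$, $|\Aut(C)|\leq 2$ and the general $\varphi_y$ is birational onto $\Gamma_y$, then at least two distinct curves $\Gamma_y$ pass through a general point of $S$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) For general $x$, the function field of $f(\{x\}\times D)$ is a subfield of $\CC(D)$ of positive genus. There are only countably many such subfields, so for very general $x$ this is a subfield $\CC(D'')$ that occurs for infinitely many $x$. If $y$ and $y'$ lie in a general fibre of $D\to D''$, then $\varphi_y$ and $\varphi_{y'}$ agree at infinitely many points, hence everywhere. Thus $D''=D$, and $(x,y)\mapsto(x,f(x,y))$ is birational onto its image.

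(ii) The map $f$ is equivalent to the quotient by an involution $\sigma=(\sigma_1,\sigma_2)$, which is biregular because $C\times D$ contains no rational curves. The maps $\sigma_1(\cdot,y)\colon C\to C$ are either all constant or all equal to the identity, and (i) excludes the second case. So $\sigma_1(x,y)=u(y)$ for a finite morphism $u\colon D\to C$. From $\sigma^2=\id$ we get $u(\sigma_2(x,y))=x$. Hence $u$ is an isomorphism and $\sigma(x,y)=(u(y),u^{-1}(x))$. The quotient by $\sigma$ is $(x,y)\mapsto x+u(y)$.

(iii) The points of a general fibre have distinct second coordinates, so they give at least three distinct maps $\varphi_y$. Two of these with the same image differ by an automorphism of $C$. Hence they cannot all have the same image.
\end{proof}

We now show that the deformations of $S$ are unobstructed in the case of interest.

\begin{proposition}\label{prop:unobs}
Assume that $q(S)=0$, that $\rho_C$ is surjective, and that at least two distinct curves $\Gamma_y$ pass through a general point of $S$. Then $H^2(S,T_S)=0$, and
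\[
h^1(S,T_S)=10\chi(\OO_S)-2K_S^2 .
\]
\end{proposition}

\begin{proof}
By Serre duality, we have to show that every $\theta\in H^0(\Omega^1_S\otimes K_S)$ is zero. Fix a general $y\in D$, put $\varphi=\varphi_y$, and let $\theta_C\in H^0(K_C\otimes\varphi^*K_S)$ be the restriction of $\theta$ to $C$.

For any $\partial\in\Der(\CC)$, the contraction of $\theta$ with $\rho_S(\partial)$ lies in $H^1(S,K_S)$, which vanishes because $q(S)=0$. Pulling back to $C$ and using \eqref{eq:funct}, we get
\[
\theta_C\cdot\rho_C(\partial)=0\quad\text{in } H^1(C,\varphi^*K_S).
\]
By \eqref{eq:R} there is a non-zero section $r$ of $K_C\otimes\varphi^*K_S^{-1}$. The quadratic differential $r\theta_C$ satisfies $r\theta_C\cdot\rho_C(\partial)=0$ in $H^1(C,K_C)$ for every $\partial$. Since $\rho_C$ is surjective, Serre duality on $C$ gives $r\theta_C=0$, and so $\theta_C=0$.

If $\theta$ were non-zero, the general $\Gamma_y$ would therefore be tangent to the foliation $\ker\theta$. Only one leaf passes through a general point, which contradicts the hypothesis. Thus $H^2(T_S)=0$.

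As $S$ is not ruled, $\Aut^0(S)$ is an abelian variety of dimension at most $q(S)$. Hence $H^0(T_S)=0$, and the formula follows from Riemann--Roch.
\end{proof}

Next we bound the moduli of the two factors when $S$ is fixed.

\begin{proposition}\label{prop:rigid}
Assume that $f$ is primitive, that the general $\varphi_y$ is birational onto $\Gamma_y$, and that $K_S\cdot\Gamma_y>0$. For general $y,y'\in D$, put
\[
\varepsilon=h^0\big(T_C(R_y+R_{y'}-R_0)\big)+h^0(T_D)\cdot\big(h^0(\OO_C(R_0))-1\big).
\]
Then the image of $\ker\rho_S$ under $(\rho_C,\rho_D)$ has dimension at most $\varepsilon$. In particular,
\[
\operatorname{rank}(\rho_C,\rho_D)\leq h^1(S,T_S)+\varepsilon .
\]
\end{proposition}

\begin{proof}
Let $\mathcal D$ be the vector space of all lifts to $S$ of elements of $\Der(\CC)$. It surjects onto $\ker\rho_S$. Let $\delta\in\mathcal D$ be a lift of $\partial$. It extends uniquely to the finite extension $F=\CC(C\times D)$ of $\CC(S)$.

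Choose affine covers $\{U_i\}$ of $C$ and $\{V_j\}$ of $D$, and lifts $\partial_i$ and $\partial'_j$ of $\partial$ to these open sets. They determine lifts $\partial_{ij}$ to $U_i\times V_j$. The difference $\delta-\partial_{ij}$ is $\CC$-linear, so it is a rational vector field. We write
\[
\delta-\partial_{ij}=v_i+w_j ,
\]
with $v_i$ tangent to the first factor and $w_j$ tangent to the second. The field $v_i$ is determined by the restriction of $\delta-\partial_i$ to $\CC(C)$, so it does not depend on $j$. Likewise $w_j$ does not depend on $i$. Moreover, $\delta$ preserves $\CC(C)$ exactly when the $v_i$ are constant along $D$, and it preserves $\CC(D)$ exactly when the $w_j$ are constant along $C$.

At the points of $U_i\times V_j$ where $f$ is defined,
\[
df(v_i+w_j)=f^*\circ\delta-\partial_{ij}\circ f^*
\]
is a regular section of $f^*T_S$. By Cramer's rule, the poles of $v_i$ and $w_j$ on $U_i\times V_j$ are bounded by $R$.

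\begin{claim}\label{claim:poles}
If $\delta$ preserves $\CC(C)$, then $v_i+w_j$ has poles only along curves $\{x\}\times D$. If $\delta$ preserves $\CC(D)$, then it has poles only along curves $C\times\{y\}$.
\end{claim}

\begin{proof}
Suppose that $\delta$ preserves $L=\CC(C)$. Let $A$ be the coordinate ring of an affine open subset of $S$. The subring $L\cdot A\subset F$ is a finitely generated $L$-algebra preserved by $\delta$, and its fraction field is $F$ by Lemma \ref{lem:prim}(i). By Theorem \ref{thm:seid}, $\delta$ preserves its integral closure. The morphism $D_L\to S_L$ is finite, so as $A$ varies these integral closures are the coordinate rings of an affine cover of $D_L$. Hence $\delta$ preserves the local ring of every prime divisor of $C\times D$ that dominates $C$. This is the first assertion.

The second is proved in the same way, since $\CC(D)$ and $\CC(S)$ generate $F$ by the hypothesis on $\varphi_y$.
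\end{proof}

Write $v_i(y)$ for the restriction of $v_i$ to $U_i\times\{y\}$. The differences $v_i-v_{i'}=\partial_{i'}-\partial_i$ are constant along $D$. So, for a fixed general pair $y,y'$, the fields $v_i(y)-v_i(y')$ glue and define a linear map
\[
\mathcal D\longrightarrow H^0\big(T_C(R_y+R_{y'}-R_0)\big).
\]
Let $\mathcal D_1$ be its kernel, and let $\delta\in\mathcal D_1$. The poles of $v_i(y)=v_i(y')$ are bounded by $\min(R_y,R_{y'})=R_0$. For any general $y''$, the fields $v_i(y'')-v_i(y)$ then glue to a section of $T_C(R_{y''})\cong\varphi_{y''}^*K_S^{-1}$. This bundle has negative degree. Thus the $v_i$ are constant along $D$, and $\delta$ preserves $\CC(C)$.

By Claim \ref{claim:poles}, the poles of $w_j$ are now bounded by $R_0\times D$. Fix $x_0\in C$ outside $R_0$. The fields $w_j-w_j(x_0)$ glue and define a linear map
\[
\mathcal D_1\longrightarrow H^0(\OO_C(R_0-x_0))\otimes H^0(T_D).
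\]
Its kernel $\mathcal D_2$ has codimension at most $\varepsilon$ in $\mathcal D$. Any $\delta\in\mathcal D_2$ preserves both $\CC(C)$ and $\CC(D)$, so $v_i$ and $w_j$ have no poles at all, again by Claim \ref{claim:poles}. Then $\delta$ restricts to lifts of $\partial$ to $C$ and to $D$, that is, $\rho_C(\partial)=0$ and $\rho_D(\partial)=0$.
\end{proof}

\section{Proofs of the theorems}\label{sec:proof}

By \eqref{eq:factor} and Lemma \ref{lem:prim}(ii), the main task is to exclude primitive maps of degree at least three. Note that if $C$ is very general and $S$ is not ruled, then $\Gamma_y$ is not rational, so $\varphi_y$ is birational onto it. We begin with the restrictions that come from Hodge theory. The passage to \'etale covers in part (ii) follows an idea of \cite{LP}.

\begin{lemma}\label{lem:pg}
Let $C$ be a very general curve of genus $g\geq 4$, and let $f\colon C\times D\dashrightarrow S$ be a primitive map of degree at least three to a minimal non-ruled surface. Then
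\begin{itemize}
\item[(i)] $p_g(S)=q(S)=0$;
\item[(ii)] $\kod(S)\geq 1$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Pull-back through a resolution of $f$, followed by the K\"unneth projection, gives a morphism of Hodge structures
\[
H^2(S,\QQ)\longrightarrow H^1(C,\QQ)\otimes H^1(D,\QQ).
\]
Its image $T$ satisfies $T^{2,0}=f^*H^0(K_S)$. Suppose that $p_g(S)>0$. Then $T^{2,0}$ contains one of the spaces of Lemma \ref{lem:hodge}, and the rational map $\psi$ defined by that space factors through $f$.

Identify $C$ with its canonical image in $\PP^{g-1}$. In cases (b) and (c), let $\gamma\colon D\to\PP^{g-1}$ be the map defined by the injection $e\colon H^0(K_C)\to H^0(K_D)$. Its image spans $\PP^{g-1}$. The value of $\psi$ at a general point $(x,y)$ determines
\begin{itemize}
\item the point $x$, in case (a);
\item the unordered pair $\{x,\gamma(y)\}$, in case (b);
\item the line through $x$ and $\gamma(y)$, in case (c).
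\end{itemize}
By Lemma \ref{lem:prim}(i), a general fibre of $f$ has at least three distinct first coordinates. This rules out (a) and (b). In case (c), it shows that the line through $x$ and $\gamma(y)$ contains three points of $C$. Letting $y$ vary, we obtain infinitely many trisecants through a general point of $C$. Since $g-1\geq 3$, this contradicts the trisecant lemma \cite[Chapter III]{ACGH}. Hence $p_g(S)=0$.

As $\chi(\OO_S)\geq 0$, we have $q(S)\leq 1$. Suppose that $q(S)=1$. The curves $\Gamma_y$ dominate no elliptic curve, so they are fibres of the Albanese fibration. This contradicts Lemma \ref{lem:prim}(iii).

\smallskip
(ii) Otherwise $S$ is an Enriques surface, by (i). Its K3 cover $\widetilde S$ pulls back to an \'etale double cover of $C\times D$. Hence there is a dominant map $\widetilde C\times\widetilde D\dashrightarrow\widetilde S$, where $\widetilde C\to C$ and $\widetilde D\to D$ are connected \'etale covers of degree at most two.

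By Section \ref{sub:hodge}, $H^1(\widetilde C,\QQ)$ is a sum of at most two Hodge structures $V$, each with Hodge group $\mathrm{Sp}(V)$ and of dimension $2n\geq 2(g-1)\geq 6$. For one of them, the image $T$ of $H^2(\widetilde S,\QQ)$ in $V\otimes H^1(\widetilde D,\QQ)$ has $\dim T^{2,0}=1$. But for $n\geq3$ all the spaces in Lemma \ref{lem:hodge} have dimension at least three.
\end{proof}

\begin{proposition}\label{prop:deg}
Let $C$ be a very general curve of genus $g\geq 4$, and let $S$ be a non-ruled surface, with $\kod(S)\neq1$ if $g\leq 5$. Then every primitive map $f\colon C\times D\dashrightarrow S$ has degree at most two.
\end{proposition}

\begin{proof}
We may take $S$ minimal. Suppose that $\deg f\geq 3$. By Lemma \ref{lem:pg}, $p_g(S)=q(S)=0$ and $\kod(S)\geq 1$. The curve $\Gamma_y$ moves and is not contained in a fibre of an elliptic fibration, so $k=K_S\cdot\Gamma_y$ is positive. By Lemma \ref{lem:prim}(iii) and the surjectivity of $\rho_C$, Propositions \ref{prop:unobs} and \ref{prop:rigid} apply. They give
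\begin{equation}\label{eq:count}
3g-3\leq 10-2K_S^2+\varepsilon .
\end{equation}

We check that $\varepsilon\leq g-2$, using $\deg R_y=2g-2-k$. If $D$ has genus at least two, then $\varepsilon$ is the number of independent sections of a line bundle of degree
\begin{equation}\label{eq:degree}
\deg T_C(R_y+R_{y'}-R_0)=2g-2-2k-\deg R_0\leq 2g-4 .
\end{equation}
Since $C$ is not hyperelliptic, $\varepsilon\leq g-2$. If $D$ is elliptic, then for general $x$
\[
R\cdot(\{x\}\times D)=-K_S\cdot f_*(\{x\}\times D)\leq 0 .
\]
Hence $R=R_0\times D$ and $R_y=R_{y'}=R_0$. In this case $\varepsilon=h^0(\OO_C(R_0))-1\leq g-2$, because $\deg R_0\leq 2g-3$.

Thus \eqref{eq:count} yields $2g\leq 11-2K_S^2$. If $\kod(S)=1$, this means $g\leq 5$, which we have excluded. So $S$ is of general type, $D$ has genus at least two, and the only remaining possibility is $g=4$ and $K_S^2=1$. In that case \eqref{eq:count} requires $\varepsilon\geq 1$.

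The general curves $\Gamma_y$ are linearly equivalent, since $q(S)=0$. By Lemma \ref{lem:prim}(iii) they do not lie in a pencil, so $h^0(\OO_S(\Gamma_y))\geq 3$. Lemma \ref{lem:net} gives $k\geq 3$. By \eqref{eq:degree}, the inequality $\varepsilon\geq1$ then forces
\[
k=3,\qquad R_0=0,\qquad R_y+R_{y'}\sim K_C
\]
for general $y,y'$. The general divisors $R_y$ are therefore linearly equivalent, and $2R_y\sim K_C$. They have degree three and no common point, so $\OO_C(R_y)$ is a theta characteristic with at least two independent sections. A very general curve has no such theta characteristic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nonruled}]
Factor $f$ as in \eqref{eq:factor}. By Proposition \ref{prop:deg}, $\deg f'\leq 2$. If $f'$ is birational, then $f$ is of type (I). If $\deg f'=2$, then $f$ is of type (II) by Lemma \ref{lem:prim}(ii).
\end{proof}

We now pass from very general to general curves. Although $D$ is arbitrary, the surfaces to be excluded form a bounded family.

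\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\mathcal U\subset\mathcal M_g$ be a non-empty open set of curves with $s(C)=1$ and no non-trivial automorphisms. Let $\mathcal B\subset\mathcal U$ be the set of curves $C$ for which some product $C\times D$ has a primitive map of degree at least three to a surface of general type.

\begin{claim}
The set $\mathcal B$ is not Zariski dense in $\mathcal M_g$.
\end{claim}

\begin{proof}
Let $f\colon C\times D\dashrightarrow S$ be such a map, with $S$ minimal. The general $\varphi_y$ is birational onto its image, since $s(C)=1$. Lemma \ref{lem:prim}(iii) gives $\Gamma_y^2\geq 1$, and \eqref{eq:R} gives $K_S\cdot\Gamma_y\leq 2g-2$. By the index theorem, $K_S^2\leq(2g-2)^2$.

The canonical models $\Sigma$ of surfaces of general type with $K^2\leq(2g-2)^2$ form a bounded family \cite[Chapter VII]{BHPV}. So there is a scheme $Y$ of finite type parameterizing all pairs $(C,\Sigma)$, where $C$ has genus $g$ and $\Sigma$ is such a model. There is also a quasi-projective scheme $\mathcal H\to Y$ parameterizing the morphisms $\varphi\colon C\to\Sigma$ with $\deg\varphi^*K_\Sigma\leq 2g-2$.

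Let $Y'\subset Y$ be the set of points over which the fibre of $\mathcal H$ has an irreducible component $P$, taken with its reduced structure, with the following property: the evaluation map $C\times P\to\Sigma$ has at least three points, possibly infinitely many, over a general point of $\Sigma$. After stratifying $Y$ and making finite base changes, the components of the fibres of $\mathcal H$ are the fibres of finitely many subschemes. Hence $Y'$ is constructible by Chevalley's theorem. Its image $\mathcal B'\subset\mathcal M_g$ is constructible and contains $\mathcal B$.

Suppose that $\mathcal B'$ is dense. Then it contains a very general curve $C$; let $\Sigma$ and $P$ be as above. Choose three points $(x_i,\varphi_i)$ over a general point of $\Sigma$, at which $C\times P$ is smooth and the evaluation map is submersive. Take an irreducible curve in $P$ that passes smoothly through the $\varphi_i$ with general tangent directions, and let $D$ be its smooth projective model. The induced map $C\times D\dashrightarrow\Sigma$ is primitive. It is \'etale at three points of one fibre, so it has degree at least three. This contradicts Proposition \ref{prop:deg}.
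\end{proof}

Put $\mathcal U_g=\mathcal U\setminus\overline{\mathcal B}$. For $[C]\in\mathcal U_g$, every primitive map to a surface of general type has degree at most two. By \eqref{eq:factor} and Lemma \ref{lem:prim}(ii), all dominant maps from $C\times D$ to surfaces of general type are standard.

It remains to count them. The surface $C^{(2)}$ is of general type, and $C\times D'$ is of general type exactly when $D'$ has genus at least two. For a map of type (I), the fibre through a general point $(x,y)$ is $\{x\}\times h^{-1}(h(y))$, and this determines $h$ up to equivalence. For a map of type (II), the first coordinates of that fibre are $x$ and $u(y)$, and this determines $u$. In particular the two types are never equivalent, and the formula for $s(C\times D)$ follows.

Finally, since $s(C)=1$, the standard maps from $C\times C$ to surfaces of general type have degree at most two. Hence $s(C^{(2)})=1$.
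\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conj}]
For a general pair we have $s(C)=s(D)=1$ and $C\not\cong D$, so neither curve dominates the other. If one of the genera is at least four, the result follows from Theorem \ref{thm:main}. We may therefore assume that $2\leq g\leq g'\leq 3$.

\begin{claim}\label{claim:low}
For a very general pair $(C,D)$, every dominant rational map $f\colon C\times D\dashrightarrow S$ to a surface of general type has degree at most two.
\end{claim}

\begin{proof}
Take $S$ minimal and suppose that $\deg f\geq 3$. The map $f$ is primitive because $s(D)=1$.

If $p_g(S)>0$, we argue as in \cite[Lemma 4.1 and Remark 4.2]{BP}. The Hodge structure $H^1(C)\otimes H^1(D)$ is irreducible \cite[Lemma 2.7]{BP}, so the canonical map of $C\times D$ factors through $f$. The canonical map has degree at most two, unless $g=g'=2$. In that case it has degree four onto a rational surface, which is not birational to $S$. Either way $\deg f\leq 2$, a contradiction.

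So $p_g(S)=q(S)=0$. As before, Lemmas \ref{lem:prim}(iii) and \ref{lem:net} give $K_S\cdot\Gamma_y\geq 3$. By \eqref{eq:R}, this forces $g=g'=3$ and $\deg R_y\leq 1$, whence $\varepsilon=0$. Since $(\rho_C,\rho_D)$ is surjective, Propositions \ref{prop:unobs} and \ref{prop:rigid} yield $12\leq 10-2K_S^2$, which is impossible.
\end{proof}

Every dominant map from $C\times D$ to a surface of general type is equivalent to the map defined by a linear subsystem of $|5K_{C\times D}|$. The triples consisting of $C$, $D$ and such a subsystem are parameterized by a scheme of finite type. We can stratify it so that, on each stratum, the degree of the map is constant and the images have a simultaneous resolution. The Kodaira dimension of the image is then constant on each stratum as well. Therefore the pairs admitting a map of degree at least three to a surface of general type form a constructible set. By Claim \ref{claim:low}, this set is not dense.

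For a general pair we are left with maps of degree two, that is, with quotients by involutions in $\Aut(C\times D)=\Aut(C)\times\Aut(D)$. The only non-trivial automorphism of a factor is the hyperelliptic involution in genus two, and acting by it on a single factor gives a ruled quotient. If $g=g'=2$, the product of the two hyperelliptic involutions has isolated fixed points. Its quotient has only nodes and has ample canonical class, so it is of general type. It gives the second element of the Iitaka--Severi set.
\end{proof}

\begin{remark}\label{rem:sharp}
The targets of standard maps are irregular, so two classical examples show that Theorem \ref{thm:main} fails for $g\leq3$.

If $g=2$, take $D$ hyperelliptic. The quotient of $C\times D$ by the product of the hyperelliptic involutions is a regular surface of general type.

If $g=3$ and $C$ is not hyperelliptic, then $C^{(2)}$ is a theta divisor in $J(C)$. The involution $E\mapsto K_C-E$ acts on it with $28$ isolated fixed points, and acts as $-1$ on holomorphic one-forms. The quotient is a regular surface of general type dominated by $C\times C$.
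\end{remark}

\begin{remark}
We do not obtain a classification for $g=3$ and arbitrary $D$. For $C$ very general of genus three, inequality \eqref{eq:count} holds with $\varepsilon=0$ for any primitive map of degree at least three to a minimal surface of general type with $p_g=0$. Such a surface must therefore have $K_S^2\leq 2$. We do not know whether this case occurs.
\end{remark}

\end{document}
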